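\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\tW}{\widetilde W}
\newcommand{\tD}{\widetilde D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\def\qed{\hfill\rule{.2cm}{.2cm}\par\medskip}

\begin{document}

\title{Almost sure rate of convergence for polymers\\ in the whole weak disorder phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n$ be the normalized partition function of the directed polymer on $\Z^d$, $d\ge3$, and let $W$ be its limit. We find the almost sure rate at which $W_n$ approaches $W$ throughout the weak disorder phase $0<\beta\le\beta_c$. In the $L^2$ region, the central limit theorem of Comets--Liu and Cosco--Nakajima is strengthened to an almost sure Brownian approximation of $W-W_n$, which gives a law of the iterated logarithm. On the rest of the phase, the $L^2$ threshold and the critical point included, we prove an exact integral test. At $\beta_c$ it shows that $W-W_n=o\big((\log n)^{-d/(d+2)}(\log\log n)^a\big)$ a.s.\ if and only if $a>d/(d+2)$.
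\\[.3cm]\textbf{Keywords:} Directed polymers, weak disorder, critical point, almost sure rate of convergence, law of the iterated logarithm, integral test.
\\[.3cm]\textbf{AMS subject classifications:} Primary 60K37. Secondary 60F15, 60G42, 82D60.
\end{abstract}

\section{The polymer model and the main result}

\subsection{Motivation}

On trees, the central limit theorem for the difference between the natural martingale and its limit has an almost sure companion. This is the law of the iterated logarithm, due to Heyde \cite{He} for Galton--Watson processes and to Iksanov and Kabluchko \cite{IK} for branching random walks.

For polymers on $\Z^d$ with $d\ge3$, Comets and Liu \cite{CL} showed that $n^{(d-2)/4}(W-W_n)/W_n$ is asymptotically Gaussian when the inverse temperature $\beta$ is small. Cosco and Nakajima \cite{CN} extended this to the whole $L^2$ region $\beta<\beta_2$. Weak disorder persists on a further interval $[\beta_2,\beta_c]$, where $W$ has infinite variance. There Junk \cite{J1} found the size of the fluctuations of spatial averages of partition functions, in probability and up to factors $n^{o(1)}$. Junk and Lacoin obtained the order of the tail of $W$ \cite{JL1} and the local limit theorem up to $\beta_c$ \cite{JL2}. At $\beta_c$ they placed the critical moment of $W_n$ between $c\log n/\log\log n$ and $e^{C(\log\log n)^2}$ \cite{JL3}.

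These results concern laws and moments. As far as we know, the exact almost sure rate of convergence of $W_n$ has not been determined for any $\beta>0$. We determine it here for all $\beta\in(0,\beta_c]$. Below $\beta_2$ it is given by a law of the iterated logarithm. From $\beta_2$ on it is dictated by rare times at which the polymer puts a large mass on one site, and it is given by an integral test, as for sums of stable variables \cite{Ch}. At $\beta_c$ the rate is logarithmic, and a separate argument is needed.

\subsection{Notations}

The letters $c,C$ denote positive constants which may change from line to line.

\smallskip\noindent
$\bullet$ {\it The random walk:} Under $P_x$, $(S_n)$ is the simple random walk on $\Z^d$ started at $x$, with $d\ge3$. We put $P=P_0$ and $g_n(x)=P(S_n=x)$. We write $|x|$ for the $\ell^1$ norm and call a site $(t,x)$ \emph{even} if $t+|x|$ is even. For even sites, the following bounds are classical \cite{Ba,LL}:
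\begin{align}
&ct^{-d/2}e^{-C|x|^2/t}\le g_t(x)\le Ct^{-d/2}e^{-c|x|^2/t} &&(|x|\le t),\label{k1}\\
&|g_t(x)-g_s(y)|\le C(s-t+|x-y|)\,t^{-(d+1)/2} &&(s\ge t),\label{k2}\\
&g_t(y)\ge c\,g_t(x) &&(|x|\le t^{2/3},\ |x-y|\le t^{1/3},\ t\text{ large}).\label{k3}
\end{align}
$\bullet$ {\it The random environment:} The variables $\eta(t,x)$, $(t,x)\in\Z\times\Z^d$, are i.i.d.\ and non-constant under $\PP$, and $\lambda(\beta)=\log\E e^{\beta\eta(0,0)}$ is finite for all real $\beta$. We take $\beta>0$ (otherwise change $\eta$ into $-\eta$) and set
$$e_{t,x}=e^{\beta\eta(t,x)-\lambda(\beta)},\qquad \omega_{t,x}=e_{t,x}-1,\qquad \kappa_2=\E\,\omega_{0,0}^2 .$$
The shifts of the environment are $\theta_{t,x}$, and $\cG_n$ is generated by the weights $e_{t,x}$ with $t\le n$.

\smallskip\noindent
$\bullet$ {\it The partition functions:} For a finitely supported measure $\mu$ on $\Z^d$, of total mass $|\mu|$, let
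$$\mu_n(x)=\sum_y\mu(y)P_y\Big[\prod_{t=1}^ne_{t,S_t};\,S_n=x\Big],\qquad Z_n(\mu)=|\mu_n| .$$
The martingale $Z_n(\mu)$ has a limit $Z(\mu)=Z_\infty(\mu)$. We put $\tau_u=\inf\{n\ge0:Z_n(\mu)\ge u\}$. For $\mu=\delta_0$ we write $W_n(x)$, $W_n$ and $W=W_\infty$. To \emph{erase} some weights means to replace them by $1$. This is a conditional expectation, so it does not increase the mean of a convex functional.

\smallskip
Weak disorder, that is $W>0$ a.s., holds exactly for $\beta\le\beta_c$. As in \cite{JL3} we assume $\beta_c<\infty$, which is the case for instance when $\eta$ is unbounded above. Let
$$p=p^*(\beta)=\sup\Big\{r:\sup_n\E W_n^r<\infty\Big\},\qquad \xi=\frac d2-\frac{d+2}{2(p\wedge2)} .$$
We use the following results of Junk and Lacoin, valid for $0<\beta\le\beta_c$.
\begin{enumerate}
\item[(A)] \cite[Proposition 1.1]{JL3} The map $p^*$ is a decreasing bijection from $(0,\beta_c]$ onto $[1+2/d,\infty)$. It takes the value $2$ at the $L^2$ threshold $\beta_2$.
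\item[(B)] \cite[Theorem 2.1]{JL1}, \cite[Theorem 3.6]{JL3} For $u\ge1$, each of $\PP(W\ge u)$, $\PP(\sup_nW_n\ge u)$ and $\PP(\sup_{n,x}W_n(x)\ge u)$ lies between $cu^{-p}$ and $Cu^{-p}$.
\item[(C)] \cite[Corollary 3]{JL2} For $1\le q<p$, \ $\E W_n(x)^q\le C_qn^{-dq/2}e^{-|x|^2/(C_qn)}$.
\item[(D)] \cite[Proposition 3.5 and Lemma 3.7]{JL3} For all probability measures $\mu$ and all $u\ge1$, $\E[Z_{\tau_u}(\mu)^4\mid\tau_u<\infty]\le Cu^4$. Moreover $\PP(\tau_2<\infty)\le\Gamma(\|\mu\|_\infty)$, where $\Gamma$ is nondecreasing and $\Gamma(0+)=0$.
\end{enumerate}
By (C) and Minkowski's inequality,
\begin{equation}\label{lq}
\E\|\mu_n\|_q^q\le C_q|\mu|^qn^{-d(q-1)/2},\qquad 1\le q<p .
\end{equation}
If $X$ is obtained from $W$ by erasing weights, then $u\PP(X>2u)\le\E(W-u)_+$, so that
\begin{equation}\label{er}
\PP(X>u)\le Cu^{-p},\qquad u>0 .
\end{equation}
We also use the inequality of von Bahr and Esseen \cite{vBE} for martingale differences $d_i$, and an elementary fourth moment bound:
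\begin{align}
\E\Big|\sum_i d_i\Big|^q&\le2\sum_i\E|d_i|^q\qquad(1\le q\le2),\label{vbe}\\
\E\Big(\sum_xa_x\omega_{t,x}\Big)^4&\le C\|a\|_2^4 .\label{four}
\end{align}

\subsection{A Brownian approximation and an integral test}

For $\beta<\beta_2$, let
$$\sigma_1^2=\frac4{d-2}\Big(\frac d{4\pi}\Big)^{d/2}\kappa_2\,\E W^2 ,$$
which is the limiting variance in \cite{CL}. For $\beta\in[\beta_2,\beta_c]$ and a positive function $\phi$, define a rate $\rho_n$ and a series $I(\phi)$ by
$$
\begin{array}{c|c|c|c}
 &\beta=\beta_2&\beta_2<\beta<\beta_c&\beta=\beta_c\\ \hline
\rule{0pt}{3ex}\rho_n& n^{-(d-2)/4}\sqrt{\log n}& n^{-\xi}&(\log n)^{-d/(d+2)}\\[1ex]
I(\phi)&\displaystyle\sum_{n\ge2}\frac1{n\log n\;\phi(n)^2}&\displaystyle\sum_{n\ge2}\frac1{n\,\phi(n)^p}&\displaystyle\sum_{n\ge2}\frac1{n\log n\;\phi(n)^{1+2/d}}
\end{array}
$$

\begin{theorem}\label{main}
Let $d\ge3$.

{\rm(i)} If $0<\beta<\beta_2$, there are $\delta>0$ and, on an enlarged probability space, a standard Brownian motion $B$ such that almost surely
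\begin{equation}\label{asip}
W-W_n=\sigma_1W\,B\big(n^{-(d-2)/2}\big)+O\big(n^{-(d-2)/4-\delta}\big).
\end{equation}
In particular, for either choice of sign,
\begin{equation}\label{lil}
\limsup_{n\to\infty}\ \pm\frac{n^{(d-2)/4}(W-W_n)}{\sqrt{2\log\log n}}=\sigma_1W\qquad\text{a.s.}
\end{equation}

{\rm(ii)} If $\beta_2\le\beta\le\beta_c$ and $\phi$ is positive and nondecreasing, then almost surely
$$\limsup_{n\to\infty}\frac{|W-W_n|}{\rho_n\,\phi(n)}=\begin{cases}0&\text{if }I(\phi)<\infty,\\ \infty&\text{if }I(\phi)=\infty.\end{cases}$$
\end{theorem}

By Brownian scaling, \eqref{asip} contains the Gaussian limit of \cite{CL,CN}. The range in (i) is optimal: at $\beta_2$, the upper limit in \eqref{lil}, taken with absolute values, is infinite even after a further division by $\sqrt{\log n}$. In (ii), the test with $\phi=(\log n)^a$ inside the interval, and with $\phi=(\log\log n)^a$ at its two ends, has the threshold $a=1/p$.

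\begin{remark}[The Hamiltonian of Comets and Liu]
In \cite{CL} the environment is collected at times $0,\dots,n-1$. That partition function equals $e_{0,0}W_{n-1}$, so the theorem holds for it without change.
\end{remark}

\noindent{\bf Organization of the paper:} In Section \ref{s2}, for $\beta<\beta_c$, we approximate the increments of $W_n$ by sums of independent variables and estimate their tails. Theorem \ref{main} is proved in Section \ref{s3}. The critical case rests on two lemmas, which are proved in Section \ref{s4} by studying the tail constant of $Z(\mu)$ as a function of $\mu$.

\section{The structure of the increments below $\beta_c$}\label{s2}

In this section $\beta<\beta_c$, so that $p>1+2/d$ and $\xi>0$. Fix $q_0\in(1+2/d,p\wedge2)$ and put $\alpha=d(q_0-1)/2-1>0$. Let $q\in[q_0,p\wedge2)$ and $h(t)=t^{-d(q-1)/2}$. Constants may depend on $q$. It will matter that $\alpha$ does not.

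With $V_t=W_{t-1}(\cdot)*g_1$ we have $W_t-W_{t-1}=\sum_xV_t(x)\omega_{t,x}$. By \eqref{lq} and \eqref{vbe},
\begin{equation}\label{rate}
\E\|V_t\|_q^q\le Ch(t),\qquad \E|W-W_\ell|^q\le C\ell^{-\alpha}.
\end{equation}

\subsection{Approximation by independent cubes}

Let $n$ be a large power of $2$, let $L$ be the largest power of $2$ not exceeding $n^{1/(3d)}$, and let $\ell=\lfloor\sqrt L\rfloor$. Cut $(n,2n]\times\Z^d$ into a grid of cubes of side $L$, and keep in each cube $Q$ only the even sites. Let $a_Q$ be the average of $g_t(x)$ over $Q$. For $z=(t,x)\in Q$ put $a(z)=a_Q$ and
$$U_m(z)=P_x\Big[\prod_{i=1}^me_{t-i,S_i}\Big],\qquad U(z)=P_x\Big[\prod_{i\ge1:\ (t-i,S_i)\in Q}e_{t-i,S_i}\Big].$$
The sequence $(U_m(z))_{m\le\infty}$ has the law of $(W_m)_{m\le\infty}$, and $U(z)$ is obtained from $U_\infty(z)$ by erasing the weights outside $Q$. Define
$$X_Q=\sum_{z\in Q}U(z)\omega_z,\qquad \tD_t=\sum_xa(t,x)U(t,x)\omega_{t,x},\qquad \tW_{n,m}=\sum_{n<t\le m}\tD_t .$$
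The $X_Q$ are i.i.d.\ and centered, and $(\tW_{n,m})_{n\le m\le2n}$ is a martingale with final value $\sum_Qa_QX_Q$. By Jensen's inequality,
\begin{equation}\label{aQ}
\sum_Q|Q|a_Q^r\le Cn^{1-d(r-1)/2},\qquad r\ge1 .
\end{equation}
Call $z$ a \emph{bulk} site if its distance to the other cubes and to the times $\le n$ exceeds $2\ell$. All but a fraction $C\ell/L$ of the sites of a cube are bulk sites. For such a site, $U(z)-U_\ell(z)$ is a conditional expectation of $U_\infty(z)-U_\ell(z)$. Hence, by \eqref{rate},
\begin{equation}\label{bulk}
\E|U(z)-U_\ell(z)|^q+\E|U(z)-U_\infty(z)|^q\le C\ell^{-\alpha}.
\end{equation}

\begin{proposition}\label{lin}
There is $\delta>0$ such that a.s., as $n\to\infty$ along powers of $2$,
$$\max_{n\le m\le2n}\big|W_m-W_n-W\,\tW_{n,m}\big|=O(n^{-\xi-\delta}).$$
\end{proposition}

This rests on a quantitative form of the factorization of Sinai \cite{Si} and Vargas \cite{Va}. Its use for $W-W_n$ comes from \cite{CN}, and erasing a middle slice beyond the $L^2$ region comes from \cite{J2,JL2}.

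\pf{Proof} We claim that, for some $\delta_0>0$ which does not depend on $q$,
\begin{equation}\label{claim}
\sum_{n<t\le2n}\sum_x\E\big|V_t(x)-W_\ell\,a(t,x)U(t,x)\big|^q\le Cn^{1-\delta_0}h(n).
\end{equation}
Let $V_t^\circ(x)$ be $V_t(x)$ with the weights at times in $(\ell,t-\ell)$ erased. Restoring these times one after the other gives
$$V_t(x)-V_t^\circ(x)=\sum_{\ell<s<t-\ell}\ \sum_yV_s(y)\,\omega_{s,y}\,K(s,y;t,x).$$
Here $K(s,y;t,x)$ is $W_{t-s}(x-y)\circ\theta_{s,y}$ with only the weights at times in $[t-\ell,t)$ kept. Given these weights, the terms are martingale differences. So \eqref{vbe} and \eqref{lq} yield
$$\sum_x\E|V_t(x)-V_t^\circ(x)|^q\le C\sum_{\ell<s<t-\ell}h(s)h(t-s)\le C\ell^{-\alpha}h(n).$$

Next, decompose $V_t^\circ(x)$ according to the positions at times $\ell$ and $t-\ell$. This gives
$$|V_t^\circ(x)-W_\ell\,a(t,x)U_\ell(t,x)|\le W_\ell\,U_\ell(t,x)\,\Delta(t,x),$$
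where $\Delta(t,x)$ is the maximum of $|g_{t-2\ell}(x+w)-a(t,x)|$ over $|w|\le2\ell$ with $|w|$ even. We have $\Delta\le CLn^{-(d+1)/2}$ by \eqref{k2}, and $\sum_x\Delta(t,x)\le C$ by \eqref{k1}. Since $W_\ell$ and $U_\ell(t,x)$ are independent, the $q$-th moments of these errors sum over $x$ to at most $C(L/\sqrt n)^{q_0-1}h(n)$.

Finally, by \eqref{aQ} and \eqref{bulk}, replacing $U_\ell$ by $U$ adds at most $C(\ell^{-\alpha}+\ell/L)\,nh(n)$ to the sum in \eqref{claim}. This proves the claim.

By \eqref{vbe} and Doob's inequality,
$$\E\max_m|W_m-W_n-W_\ell\tW_{n,m}|^q\le Cn^{1-\delta_0}h(n),\qquad \E\max_m|\tW_{n,m}|^q\le Cnh(n).$$
Now $(nh(n))^{1/q}=n^{-d/2+(d+2)/(2q)}$, and this exponent tends to $-\xi$ as $q\uparrow p\wedge2$. By the Borel--Cantelli lemma, the first maximum is a.s.\ $O(n^{-\xi-\delta_0/4})$ and the second is $O(n^{-\xi+\eps})$ for every $\eps>0$. Also $W-W_\ell=O(\ell^{-\alpha/4})$ a.s., by \eqref{rate}. The result follows. \qed

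\begin{proposition}\label{block}
Suppose $p\le2$. Let $n^{-\xi}\le x\le1$ and $\vartheta=(n^{-\xi}/x)^p$. For large $n$,
\begin{align}
\PP\Big(\max_{n\le m\le2n}|\tW_{n,m}|>2x\Big)&\le C\vartheta+C\,\one_{p=2}\,\exp\Big(-\frac c{\vartheta\log n}\Big),\label{bup}\\
\PP\Big(\max_{n<t\le2n}|\tD_t|\ge cx\Big)&\ge c\,\vartheta .\label{blow}
\end{align}
\end{proposition}

The proof uses the following estimates for a single cube, which are established in the next subsection.

\begin{lemma}\label{cube}
Suppose $p\le2$, and let $n$ be large. For $u\ge n$,
\begin{equation}\label{cup}
\E\big[|X_Q|^3\wedge u^3\big]\le C|Q|u^{3-p},\qquad \E\big[X_Q^2\wedge u^2\big]\le C|Q|\big(u^{2-p}+\one_{p=2}\log u\big).
\end{equation}
For $n\le u\le n^d$,
\begin{equation}\label{clow}
\PP\Big(\max_{z\in Q}U(z)>u\Big)\ge c|Q|u^{-p}.
\end{equation}
\end{lemma}

\pf{Proof of Proposition \ref{block}} When $a_Q>0$ we have $x/a_Q\ge cn^{(d+2)/4}\ge n$. By \eqref{aQ}, $\sum_Q|Q|(a_Q/x)^p\le C\vartheta$. Write $a_QX_Q=X_Q'+X_Q''$, where $X_Q'$ is $a_QX_Q\one_{|a_QX_Q|\le x}$ minus its mean. The first bound in \eqref{cup} gives $\PP(|X_Q|>u)\le C|Q|u^{-p}$ for $u\ge n$. Therefore
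$$\sum_Q\E|X_Q''|\le C\vartheta x,\qquad \sum_Q\E|X_Q'|^3\le C\vartheta x^3,\qquad v:=\sum_Q\E (X_Q')^2\le C\vartheta x^2(1+\one_{p=2}\log n).$$
For $p=2$ we used $a^2\log(1/a)\le d\,a^2\log n+n^{-d}a$ in the last bound. The Fuk--Nagaev inequality \cite[Corollary 1.8]{Na} for independent centered variables reads
$$\PP\Big(\Big|\sum_QX_Q'\Big|>y\Big)\le Cy^{-3}\sum_Q\E|X'_Q|^3+2e^{-cy^2/v}.$$
Integrating over $y\ge x$ and using Doob's inequality, we get
$$\PP\Big(\max_m|\tW_{n,m}|>2x\Big)\le\frac1x\,\E\big(|\tW_{n,2n}|-x\big)_+\le C\vartheta+C\frac v{x^2}e^{-cx^2/v}.$$
This gives \eqref{bup}, since for $p=2$ that bound is trivial when $\vartheta\log n\ge1$.

At least $cn^{1+d/2}/|Q|$ cubes have $a_Q\ge cn^{-d/2}$. Apply \eqref{clow} to them with $u=x/a_Q$. By independence, with probability at least $c\vartheta$ some site has $a(z)U(z)>x$. Let $t$ be the first time coordinate of such a site. The coefficients of $\tD_t$ are known at time $t-1$, so \eqref{four} and the Paley--Zygmund inequality show that $|\tD_t|\ge cx$ with conditional probability at least $c$. This is \eqref{blow}. \qed

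\subsection{Proof of the lemma}

Translate $Q$ so that its times are $1,\dots,L$. Put a unit mass on each even site at time $0$ within distance $L$ of the base of $Q$, and let this measure evolve with the weights outside $Q$ erased. Its total mass $Z_t$ satisfies
$$Z_0\le(3L)^d\le Cn^{1/3},\qquad Z_t-Z_{t-1}=\sum_xU(t,x)\omega_{t,x},\qquad U(t,x)\le Z_{t-1}.$$
Here and below, sums over $x$ are restricted to $(t,x)\in Q$. In particular $X_Q=Z_L-Z_0$. Put $Z_t^*=\max_{s\le t}Z_s$ and $A_t=\sum_xU(t,x)^q$. Since $h$ is summable, \eqref{lq} gives
\begin{equation}\label{pot}
\E\Big[\sum_{t>s}A_t\Bigm|\cG_s\Big]\le CZ_s^q .
\end{equation}

Let $\tau=L\wedge\inf\{t:Z_t>u\}$. For $\eps>0$ we have $ZU^2\le\eps Z^{3-q}U^q+C_\eps U^3$, because $q<2$. Expanding the third power of each increment, we obtain
$$\E Z_\tau^3\le Z_0^3+C\,\E\sum_{t\le\tau}Z_{t-1}\sum_xU(t,x)^2\le Z_0^3+C\eps\,\E\sum_{t\le\tau}Z_{t-1}^{3-q}A_t+C_\eps\sum_{z\in Q}\E[U(z)^3;U(z)\le u].$$
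We treat the middle term by Garsia's summation by parts \cite{Ga}. With $f_s=(Z^*_{s\wedge\tau})^{3-q}$ and $f_{-1}=0$, \eqref{pot} and Doob's inequality give
$$\E\sum_{t\le\tau}f_{t-1}A_t\le\E\sum_{s\le\tau}(f_s-f_{s-1})\sum_{t>s}A_t\le C\,\E\sum_{s\le\tau}(f_s-f_{s-1})Z_s^q\le C\,\E(Z_\tau^*)^3\le C\,\E Z_\tau^3 .$$
For small $\eps$ this term is absorbed by the left-hand side. Using \eqref{er} and $Z_0^3\le Cu$, we find
\begin{equation}\label{mass}
\E(Z_\tau^*)^3\le C|Q|u^{3-p},\qquad\text{hence}\qquad \PP(Z_L^*>u)\le C|Q|u^{-p}\quad(u\ge n).
\end{equation}
As $|X_Q|\wedge u\le Z_\tau^*$, the first bound in \eqref{cup} follows. For the second, note that $|X_Q|\wedge(u/2)\le|Z_\tau-Z_0|$ and $\E(Z_\tau-Z_0)^2\le\kappa_2\sum_z\E[U(z)^2;U(z)\le u]$, and use \eqref{er}.

For \eqref{clow}, choose $q$ so close to $p$ that $n^{d(p-q)}\ell^{-\alpha}\to0$. By (B) and \eqref{bulk}, every bulk site satisfies
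$$\PP(U(z)>u)\ge\PP(W>2u)-Cu^{-q}\ell^{-\alpha}\ge cu^{-p}.$$
The first $s$ such that $\max_xU(s+1,x)>u$ is a stopping time $\sigma$. By \eqref{pot} and \eqref{mass}, for every $A\ge1$,
$$c|Q|u^{-p}\le\sum_{z\in Q}\PP(U(z)>u)\le Cu^{-q}\,\E[Z_\sigma^q;\sigma<L]\le CA^q\,\PP(\sigma<L)+CA^{q-p}|Q|u^{-p}.$$
It remains to take $A$ large. \qed

\section{Proof of the main theorem}\label{s3}

\pf{Proof of Theorem \ref{main}(i)} Here $p>2$ and $\xi=(d-2)/4$. Fix $r\in(2,p)$. The cubes cut $(n,2n]$ into $n/L$ time layers. Let $\Xi_i$ be the sum of the $\tD_t$ over the $i$-th layer, and let $\Xi_i^*$ be the largest absolute value of a partial sum within that layer. The $\Xi_i$ are independent and centered. By the inequalities of Burkholder and Minkowski, $\|\Xi_i^*\|_r^2\le CLn^{-d/2}$, so that
\begin{equation}\label{lyap}
\sum_i\E(\Xi_i^*)^r\le Cn^{-r\xi}(L/n)^{r/2-1}.
\end{equation}

Sakhanenko's theorem \cite{Sa} (see also \cite{Sh}) couples independent centered variables $\Xi_i$ with independent centered Gaussians $G_i$ of the same variances, in such a way that
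$$\E\max_j\Big|\sum_{i\le j}(\Xi_i-G_i)\Big|^r\le C_r\sum_i\E|\Xi_i|^r .$$
We apply it for each large power of two $n$. Different $n$ involve disjoint sets of weights, so all the Gaussians can be taken independent. Their tail sums can then be written as $B'(v_m)$, where $B'$ is a Brownian motion, $m$ runs over the ends of the layers, and $v_m=\sum_{t>m}\E\tD_t^2$. By \eqref{lyap}, the Borel--Cantelli lemma and Proposition \ref{lin}, for some $\delta>0$,
$$W-W_{m'}=W\,B'(v_m)+O(m^{-\xi-\delta})\qquad\text{a.s.},$$
uniformly over $m'$ in the layer that ends at $m$.

It remains to compute $v_m$. We have $\E U(z)^2\le\E W^2$ for all $z$. For bulk sites, \eqref{lq} with $q=2$ gives $\E U(z)^2\ge\E W_\ell^2\ge\E W^2-C\ell^{-1/2}$. By \eqref{k2} and the local limit theorem,
$$\sum_xa(t,x)^2=g_{2t}(0)+O(Ln^{-(d+1)/2})=2\Big(\frac d{4\pi t}\Big)^{d/2}\big(1+O(L/\sqrt n)\big).$$
Summing layer by layer, $v_m=\sigma_1^2m^{-(d-2)/2}(1+O(m^{-c}))$. L\'evy's modulus of continuity now gives \eqref{asip} with $B(t)=B'(\sigma_1^2t)/\sigma_1$ and a smaller $\delta$. The law of the iterated logarithm for $B$ at $0$ gives \eqref{lil}. \qed

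We turn to (ii). Put $n_k=2^k$ if $\beta<\beta_c$ and $n_k=2^{2^k}$ if $\beta=\beta_c$, and let
$$O_k=\max_{n_k\le m\le n_{k+1}}|W_m-W_{n_k}| .$$
Write $\PP_k$ and $\E_k$ for conditioning on $\cG_{n_k}$. At $\beta_c$ we set $q=1+3/(2d)$ and
$$R_k=\big\{\|W_{n_k}(\cdot)\|_q^q>n_k^{-5/8}\big\},$$
so that $\PP(R_k)\le Cn_k^{-1/8}$ by \eqref{lq}. The next two lemmas are proved in Section \ref{s4}.

\begin{lemma}\label{critup}
Let $\beta=\beta_c$ and $K\ge1$. For large $k$ and $0<u\le1$,
$$\PP_k(O_k>u)\le C_K2^{-k}u^{-p}\qquad\text{on }\{W_{n_k}\le K\}\setminus R_k .$$
\end{lemma}

\begin{lemma}\label{critlow}
Let $\beta=\beta_c$. There is a set $\cK\subset\mathbb N$ of positive lower density such that, for $K\ge1$, large $k\in\cK$ and $u^p\ge C_K2^{-k}$,
$$\E_k\Big[u^2\wedge\sup_{m\ge n_k}(W_m-W_{n_k})^2\Big]\ge c_K2^{-k}u^{2-p}\qquad\text{on }\{1/K\le W_{n_k}\le K\}\setminus R_k .$$
\end{lemma}

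\pf{Proof of Theorem \ref{main}(ii)} Let $w_k=1/k$ if $\beta=\beta_2$, and $w_k=1$ otherwise. For any fixed $J\ge0$, the series $I(\phi)$ and $\sum_kw_k\phi(n_{k+J})^{-p}$ converge together. Moreover $\rho_n$ is comparable to $\rho_{n_k}$ on $[n_k,n_{k+1}]$, and $\rho_{n_{k+1}}/\rho_{n_k}\to2^{-2\eps_0}$ for some $\eps_0>0$.

\smallskip\noindent{\it The convergent case.} Let $\phi_k=\min_{1\le i\le k}2^{\eps_0(k-i)}\phi(n_i)$ and $x_k=\rho_{n_k}\phi_k$. The sequence $\phi_k$ is nondecreasing and $\phi_k\le\phi(n_k)$. From $\phi_k^{-p}\le\sum_{i\le k}2^{-p\eps_0(k-i)}\phi(n_i)^{-p}$ we get $\sum_kw_k\phi_k^{-p}<\infty$, so $\phi_k\to\infty$. Also $\limsup x_{k+1}/x_k<1$. Since $|W-W_m|\le2\sum_{i\ge k}O_i$ for $m\ge n_k$, it is enough to show that $O_k=o(x_k)$ a.s. Fix $\eps>0$.

If $\beta<\beta_c$, apply \eqref{bup} with $n=n_k$ and $x=\eps x_k$. Then $\vartheta\le C_\eps w_k\phi_k^{-p}$ is summable. At $\beta_2$ the additional term is at most $C\exp(-c_\eps\phi_k^2)$. It is summable too, because $\sum_{\sqrt k\le i\le k}1/(i\phi_i^2)\to0$ forces $\phi_k^2/\log k\to\infty$. The Borel--Cantelli lemma and Proposition \ref{lin} give $\limsup O_k/x_k\le2\eps W$.

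If $\beta=\beta_c$, Lemma \ref{critup} gives
$$\PP(O_k>\eps x_k,\ W_{n_k}\le K)\le C_{K,\eps}\,\phi_k^{-p}+\PP(R_k),$$
which is summable. Since $\sup_nW_n<\infty$, we get $\limsup O_k/x_k\le\eps$.

\smallskip\noindent{\it The divergent case.} Multiply $\phi(n)$ by the $p$-th root of the $n$-th partial sum of $I(\phi)$. The new series still diverges, by the Abel--Dini theorem. So it is enough to assume $\phi\to\infty$ and to prove that the upper limit is a.s.\ positive. We now put $\phi_k=\phi(n_{k+J})$, with $J$ chosen below, and $x_k=\rho_{n_k}\phi_k$. The indices with $\phi_k>k^2$ contribute a convergent series, and we discard them.

If $\beta<\beta_c$, take $J=1$. The events $\{\max_{n_k<t\le n_{k+1}}|\tD_t|\ge cx_k\}$ are independent, and by \eqref{blow} they have probability at least $cw_k\phi_k^{-p}$. So infinitely many of them occur. By Proposition \ref{lin}, for infinitely many $k$ there is $t\in(n_k,n_{k+1}]$ with $|W_t-W_{t-1}|\ge cWx_k$. One of $|W-W_t|$ and $|W-W_{t-1}|$ is then at least half as large, which proves the claim.

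Let $\beta=\beta_c$ and fix $K$. Put $O_j'=O_j$ on $\{W_{n_j}\le K+1\}\setminus R_j$, and $O_j'=0$ elsewhere. Since $p<2$, Lemma \ref{critup} gives
$$\E_k(O_j'\wedge u)^2\le C_K2^{-j}u^{2-p},\qquad j\ge k,\ u\le1 .$$
For $\eps\in(0,1)$ let $A_k=\{O_j>\eps x_k\text{ for some }j\in[k,k+J)\}$, and let $R_k^+=\bigcup_{j\ge k}R_j$. For large $k$ we have $x_k\le1$. Hence, on $\{W_{n_k}\le K\}$,
$$x_k\wedge\sup_{m\ge n_k}|W_m-W_{n_k}|\le x_k\one_{A_k\cup R_k^+}+\sum_{k\le j<k+J}O_j'\wedge\eps x_k+\sum_{j\ge k+J}O_j'\wedge x_k .$$
Take conditional $L^2$ norms, use Lemma \ref{critlow} and divide by $x_k$. For large $k\in\cK$, on $\{1/K\le W_{n_k}\le K\}\setminus R_k$, we obtain
$$c_K\phi_k^{-p/2}\le\PP_k(A_k\cup R_k^+)^{1/2}+C_K\big(\eps^{1-p/2}+2^{-J/2}\big)\phi_k^{-p/2}.$$
The constants do not depend on $\eps$ or $J$. For $\eps$ small and $J$ large we thus have $\PP_k(A_k\cup R_k^+)\ge c_K\phi_k^{-p}$.

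The series $\sum_k\PP_k(R_k^+)$ has finite mean. On the other hand $\sum_{k\in\cK}\phi_k^{-p}=\infty$, by summation by parts, because $\phi_k$ is monotone and $\cK$ has positive lower density. So $\sum_k\PP_k(A_k)=\infty$ a.s.\ on the event $\{1/K\le W_n\le K\text{ for all }n\}$. Since $A_k\in\cG_{n_{k+J}}$, L\'evy's conditional Borel--Cantelli lemma applies along each residue class modulo $J$, and infinitely many $A_k$ occur on that event. On $A_k$, some $m\in[n_k,n_{k+J}]$ has $|W-W_m|\ge\eps x_k/2\ge\eps\rho_m\phi(m)/2$. We conclude by letting $K\to\infty$. \qed

\section{Proof of the lemmas at the critical point}\label{s4}

Throughout this section $\beta=\beta_c$, $p=1+2/d$, $q=1+3/(2d)$ and $n_k=2^{2^k}$. Thus \eqref{lq} reads $\E\|\mu_n\|_q^q\le C|\mu|^qn^{-3/4}$. We write $M_t=Z_t(\mu)-|\mu|$.

Let $\Phi(x)=x^2$ for $|x|\le1$, and $\Phi(x)=2|x|-1$ otherwise. This function is convex, it satisfies $x^2\wedge1\le\Phi(x)\le2|x|^q$, and $\Phi(x+y)\le2\Phi(x)+2\Phi(y)$.

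For $a\le b\le\infty$, let $Y_{a,b}$ be $W_b$ with the weights at times $\le a$ erased:
$$Y_{a,b}=\sum_xg_a(x)\,W_{b-a}\circ\theta_{a,x}.$$
It has the law of $Z_{b-a}(g_a)$. Restoring the times $a,a-1,\dots,1$ in this order gives
\begin{equation}\label{back}
Z_b(\mu)=\sum_y\mu(y)\,Y_{a,b}\circ\theta_{0,y}+\sum_{t=1}^a\sum_x(\mu*g_t)(x)\,\omega_{t,x}\,W_{b-t}\circ\theta_{t,x}.
\end{equation}
By \eqref{vbe}, for $1\le r<p$ the double sum has $r$-th absolute moment at most $Ca\|\mu\|_r^r\,\E W^r$.

\subsection{The tail functional}

By (B), $c\le(p-r)\E W^r\le C$ for $r\in[q,p)$. So the maps $\mu\mapsto((p-r)\E Z(\mu)^r)^{1/r}$ are uniformly Lipschitz for the $\ell^1$ distance. By a diagonal argument there is a sequence $r_j\uparrow p$ such that
$$\cC(\mu)=\lim_{j\to\infty}(p-r_j)\,\E Z(\mu)^{r_j}$$
exists for every finitely supported $\mu$. It plays the role of the eigenfunction in Kesten's theory of products of random matrices \cite{Ke}. Put
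$$\cN(\mu)=\cC(\mu)^{1/p},\qquad\gamma(n)=\cC(g_n),\qquad\gamma_k=\gamma(n_k).$$

\begin{lemma}\label{C}
\begin{enumerate}
\item[\rm(a)] $\cN$ is monotone, translation invariant, positively homogeneous and subadditive, and $c\|\mu\|_p\le\cN(\mu)\le C|\mu|$.
\item[\rm(b)] $\cC(\mu_t)$ is a martingale, and $\PP(\sup_{t,x}\mu_t(x)\ge u)\le C\,\cC(\mu)u^{-p}$ for all $u>0$.
\item[\rm(c)] $\gamma(n)$ decreases to $0$. If $\mu$ is carried by the support of $g_n$, then $\cC(\mu)\ge c|\mu|^p\gamma(n^2)$.
\item[\rm(d)] $\cN(\mu)\le|\mu|\gamma(a)^{1/p}+Ca^{1/p}\|\mu\|_p$ for every integer $a\ge1$.
\item[\rm(e)] If $|\mu|=1$ and $u\ge1$, then $\PP(\tau_u<\infty)\le C(\cC(\mu)+1/u)\,u^{-p}$.
\end{enumerate}
\end{lemma}

\pf{Proof} (a) The lower bound comes from $Z(\mu)^r\ge\sum_x\mu(x)^r(W\circ\theta_{0,x})^r$. The rest follows from the linearity of $Z$ and Minkowski's inequality.

(b) By the Markov property, $\E[Z(\mu)^r\mid\cG_t]$ is $\E Z(\nu)^r$ evaluated at $\nu=\mu_t$. Dominated convergence gives $\cC(\mu)=\E\,\cC(\mu_t)$, hence the martingale property. The bound follows from (a) and Doob's inequality.

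(c) Erasing the first $m$ steps shows that $\cC(\mu)\ge\cC(\mu*g_m)$. In particular $\gamma$ is nonincreasing. Take $m=2An^2$, with $A$ a large integer. By \eqref{k1}, $g_m(\cdot-y)\ge c\,g_{n^2}$ whenever $g_n(y)>0$, and the lower bound follows. If $|\mu|=1$, the Markov property and Jensen's inequality give
$$\E Z(\mu)^r\le2^r+\E[Z_{\tau_2}(\mu)^r;\tau_2<\infty]\,\E W^r .$$
Hence $\cC(\mu)\le C\,\Gamma(\|\mu\|_\infty)$ by (D), and $\gamma(n)\to0$.

(d) Take $L^r$ norms in \eqref{back} with $b=\infty$, and pass to the limit.

(e) Let $A>2$ and $\eps\in(0,1)$. If $\tau_{Au}<\infty$, then at time $\tau_u$ some site has mass at least $\eps u$, or the total mass exceeds $Au/2$, or neither holds and the total mass doubles afterwards. By (b) and (D),
$$\PP(\tau_{Au}<\infty)\le C\,\cC(\mu)(\eps u)^{-p}+\big(CA^{-4}+\Gamma(\eps)\big)\PP(\tau_u<\infty).$$
Fix $A$ and then $\eps$ so that the last coefficient is at most $A^{-3}$. Then $f(u)=u^p\PP(\tau_u<\infty)$ satisfies $f(Au)\le C\,\cC(\mu)+f(u)/A$. Iterate from $f(1)=1$. \qed

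The next lemma controls overshoots.

\begin{lemma}\label{stop}
Let $\zeta$ be a bounded stopping time such that $|M_t|\le u$ and $\|\mu_t\|_2\le C_0u$ for all $t<\zeta$. Then $\E M_\zeta^2\le C\,\E[M_\zeta^2\wedge u^2]$, where $C$ does not depend on $\mu$, $u$ or $\zeta$.
\end{lemma}

\pf{Proof} With $s_t=\|\mu_t*g_1\|_2\le\|\mu_t\|_2$ we have $\E M_\zeta^2=\kappa_2\E\sum_{t<\zeta}s_t^2$. By \eqref{four},
$$\E M_\zeta^4\le C\,\E\sum_{t<\zeta}(M_t^2s_t^2+s_t^4)\le Cu^2\,\E M_\zeta^2 .$$
For a large constant $A$, the event $\{|M_\zeta|>Au\}$ therefore carries at most half of $\E M_\zeta^2$. \qed

\subsection{The upper bound}

The main step compares late times with the earlier window $(T,T^2]$. In both ranges, a step of the backward martingale $t\mapsto Y_{t,b}$ is governed by one and the same local quantity.

\begin{lemma}\label{scales}
Let $T$ be large and $T^{4d+2}\le a<b<\infty$. Then
\begin{equation}\label{mono}
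\gamma(a)-\gamma(b)\le C\,\frac{\log b}{\log T}\big(\gamma(T)-\gamma(T^2)\big)+\frac CT ,
\end{equation}
and, for all $u>0$,
\begin{equation}\label{huber}
\E\,\Phi\Big(\frac{Y_{a,b}-1}u\Big)\le\frac C{u^p\log T}\min\Big\{\frac{\gamma(T)}{\gamma(4b^2)},\ 1+\gamma(T)\log b\Big\}+\frac C{u^q\sqrt T}.
\end{equation}
\end{lemma}

\pf{Proof} Let $\Lambda=\{x:|x|\le2T^2,\ |x|\text{ even}\}$ and $\Sigma_N=\sum_{x\in\Lambda}W_N\circ\theta_{0,x}$, for $N\le\infty$.

\smallskip\noindent{\it Step 1: the early window.} Let $\psi>0$ be such that $y\psi(y)$ is nondecreasing and $y^{2-p}\psi(y)$ is nonincreasing, and let $\Psi''=\psi$. Consider numbers $a_x\ge0$ with sum $y>0$, and put $X=\sum_xa_x\omega_{t,x}/y$. Taylor's formula and the Cauchy--Schwarz inequality give
$$\E\Psi\big(y(1+X)\big)-\Psi(y)\ge\frac{y^2\psi(y)}2\,\E\frac{X^2}{1+|X|}\ge\frac{y^2\psi(y)}2\,\frac{(\E X^2)^2}{\E X^2+\E|X|^3}\ge c\,\psi(y)\sum_xa_x^2 .$$
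The last step holds because $\E|X|^3\le C\,\E X^2$, by \eqref{four}.

Let $T<t\le T^2\le b'\le\infty$. We apply this bound conditionally on the weights after time $t$, with $a_x=g_t(x)W_{b'-t}\circ\theta_{t,x}$. Then $y=Y_{t,b'}$ and $y(1+X)=Y_{t-1,b'}$. If $g_t(x)>0$, then $y\le\|g_t\|_\infty\Sigma_{b'-t}\circ\theta_{t,x}$, and so $\psi(y)\ge ct^{d/2-1}\psi(\Sigma_{b'-t}\circ\theta_{t,x})$. Since $\sum_xg_t(x)^2\ge ct^{-d/2}$, we obtain
\begin{equation}\label{early}
\E\Psi(Y_{t-1,b'})-\E\Psi(Y_{t,b'})\ge\frac ct\,\E\big[W_{b'-t}^2\,\psi(\Sigma_{b'-t})\big].
\end{equation}

\smallskip\noindent{\it Step 2: proof of \eqref{mono}.} Let $r\in[q,p)$. Summing \eqref{early} with $\Psi(y)=y^r$ and $b'=\infty$ gives
$$\E[W^2\Sigma_\infty^{r-2}]\le\frac C{\log T}\big(\E Y_{T,\infty}^r-\E Y_{T^2,\infty}^r\big).$$
Now let $t>a$. We use $(1+X)^r\le1+rX+X^2$, valid for $X\ge-1$. For $|x|\le t^{2/3}$ we have $Y_{t,\infty}\ge c\,g_t(x)\Sigma_\infty\circ\theta_{t,x}$, by \eqref{k3}. For the other $x$ we have $Y_{t,\infty}\ge g_t(x)W\circ\theta_{t,x}$. Hence
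\begin{align*}
\E Y_{t-1,\infty}^r-\E Y_{t,\infty}^r&\le\kappa_2\sum_xg_t(x)^2\,\E\big[(W\circ\theta_{t,x})^2\,Y_{t,\infty}^{r-2}\big]\\
&\le Ct^{-d(r-1)/2}\,\E[W^2\Sigma_\infty^{r-2}]+Ce^{-ct^{1/3}}\E W^r .
\end{align*}
Combine the two estimates, multiply by $p-r$ and let $r=r_j\to p$. Then sum over $t\in(a,b]$.

\smallskip\noindent{\it Step 3: a tail bound for $Y_{a,b}$.} For $a\le t\le b$ let $\nu_t(x)=g_t(x)W_{b-t}\circ\theta_{t,x}$. With two independent walks $S,\widetilde S$, define
$$H_t=(Y_{t,b}-1)^2+P^{\otimes2}\Big[\prod_{t<i\le b}e_{i,S_i}e_{i,\widetilde S_i};\ |S_i-\widetilde S_i|\le4T^2\text{ for some }i\in[a,t]\Big].$$
Then $H_t\ge\nu_t(x+\Lambda)^2$ for every $x$, and $H_b\le CT^{2d}\sum_{i\ge a}i^{-d/2}\le C/T$. Given the weights after time $t$, the conditional mean of $H_{t-1}$ is at most $H_t+2\kappa_2\sum_x\nu_t(x)^2$. Let $t$ decrease from $b$ to $a$, and stop as soon as $H_t>u^2$. Optional stopping gives
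\begin{equation}\label{os}
u^2\,\PP(|Y_{a,b}-1|>u)\le\frac CT+2\kappa_2\sum_{a<t\le b}\sum_x\E\big[\nu_t(x)^2;\ \nu_t(x+\Lambda)\le u\big].
\end{equation}
A term with $|x|>t^{2/3}$ is at most $Cu^{2-q}g_t(x)$. These terms sum to at most $Cu^{2-q}/T$.

For $|x|\le t^{2/3}$, the event in \eqref{os} implies $\Sigma_{b-t}\circ\theta_{t,x}\le v:=Cu/g_t(x)$. The function $(w,s)\mapsto w^2/(v+s)$ is convex, and $(W_N,\Sigma_N)$ is a martingale. So for every $N\ge b$ the term is at most
$$g_t(x)^2\,\E\frac{2vW_N^2}{v+\Sigma_N}\le C\,\E\Big[W_N^2\min\Big\{g_t(x)^2,\frac{u\,g_t(x)}{\Sigma_N}\Big\}\Big].$$
Take $\psi(y)=1/(y^{2-p}+y/b^2)$. Since $1-2/d=2-p$, for $u\le b$ and $y>0$ we have
$$\sum_{t\le b}\sum_x\min\Big\{g_t(x)^2,\frac{u\,g_t(x)}y\Big\}\le C\sum_{t\le b}\min\Big\{t^{-d/2},\frac uy\Big\}\le C\min\Big\{\Big(\frac uy\Big)^{2-p},\frac{bu}y\Big\}\le Cu^{2-p}\psi(y).$$
This $\psi$ is admissible in Step 1. We normalize $\Psi(0)=\Psi'(0)=0$. Summing \eqref{early} with $b'=2b$ shows that $\E[W_N^2\psi(\Sigma_N)]\le C\,\E\Psi(Y_{T,2b})/\log T$ for some $N\ge b$. Since $\min\{1,u^{-2}/T\}\le u^{-q}/\sqrt T$, we get from \eqref{os}, for $u\le b$,
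$$\PP(|Y_{a,b}-1|>u)\le\frac{C\,\E\Psi(Y_{T,2b})}{u^p\log T}+\frac C{u^q\sqrt T}.$$
For $u>b$ the same bound follows from \eqref{er}. Because $1<q<p<2$, integration gives this bound for $\E\,\Phi((Y_{a,b}-1)/u)$ as well.

\smallskip\noindent{\it Step 4: two bounds on $\E\Psi(Y_{T,2b})$.} First, $\Psi(y)\le Cy^p$, and Lemma \ref{C}(b,c) gives $\gamma(T)\ge c\,\gamma(4b^2)\,\E Y_{T,2b}^p$. Second, $\Psi'(y)\le Cy^{p-1}$ for all $y$, and $\Psi'(y)\le Cb^2(1+\log(y/b^d))$ for $y\ge b^d$. By Lemma \ref{C}(e),
$$\E\Psi(Y_{T,2b})=\int_0^\infty\Psi'(y)\,\PP(Y_{T,2b}>y)\,dy\le C\big(1+\gamma(T)\log b\big).$$
This proves \eqref{huber}. \qed

\begin{proposition}\label{gam}
We have $\gamma(n)\le C/\log n$ for $n\ge2$.
\end{proposition}

\pf{Proof} Let $\delta_k=2^k(\gamma_k-\gamma_{k+1})$. Since $\gamma_k\to0$, it is enough to show that $\delta_k$ is bounded. Fix $j_0\ge4$ with $2^{j_0}\ge4d+2$. By \eqref{mono} with $T=n_k$, for large $k$,
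\begin{equation}\label{d1}
\delta_{k+j_0}\le C(\delta_k+1).
\end{equation}

For a second inequality, take $a=n_k$, $b=n_{k+2}$, $\mu=g_a$, $n=b-a$ and $\zeta=\tau_2\wedge n$. Put $F=\E M_\zeta^2$. By Lemma \ref{stop} and the convexity of $\Phi$,
$$F\le C\,\E\,\Phi(Y_{a,b}-1)\le C .$$
On $\{\tau_2\le n\}$ we have $\cC(\mu_\zeta)\le CM_\zeta^2$. So by Lemma \ref{C}(b),
$$\gamma_k\le CF+\E[\cC(\mu_n);\tau_2>n].$$
Next, $\E Z_\zeta(\mu)^p\le1+F$, and $\|\mu_n\|_p^p\le2\|\mu_n\|_q^q$ on $\{\tau_2>n\}$. Lemma \ref{C}(d), applied with $n_{k+1}$, therefore gives
$$\E[\cC(\mu_n);\tau_2>n]^{1/p}\le\big((1+F)\gamma_{k+1}\big)^{1/p}+C\big(n_{k+1}n^{-3/4}\big)^{1/p}.$$
Thus $\gamma_k-\gamma_{k+1}\le CF+Cn_k^{-1/p}$. We bound $F$ by \eqref{huber} with $T=n_{k-j_0}$ and $u=1$. As $\gamma_{k-j_0}/\gamma_{k+4}\ge1$, this yields
\begin{equation}\label{d2}
\delta_k\le C\,\gamma_{k-j_0}/\gamma_{k+4}.
\end{equation}

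Now let $l$ be a large index with $\delta_l=\max_{i\le l}\delta_i$, and let $k=l-j_0$. Then
$$\gamma_{k+4}\ge\gamma_l\ge2^{-l}\delta_l,\qquad \gamma_{k-j_0}-\gamma_l\le2^{2j_0+1}\,2^{-l}\delta_l .$$
So \eqref{d2} gives $\delta_k\le C$, and \eqref{d1} gives $\delta_l\le C$. The record values of the sequence are bounded, hence so is the sequence. \qed

\pf{Proof of Lemma \ref{critup}} Condition on $\cG_{n_k}$, and let $\mu=W_{n_k}(\cdot)$, $a=n_{k-1}$, $b=n_{k+1}$. By Doob's inequality, \eqref{back} and Jensen's inequality,
$$\PP_k(O_k>u)\le\E\,\Phi\Big(\frac{Z_b(\mu)-|\mu|}u\Big)\le2\,\E\,\Phi\Big(\frac{|\mu|(Y_{a,b}-1)}u\Big)+\frac{Ca\|\mu\|_q^q}{u^q}.$$
Apply \eqref{huber} with $T=n_{k-1-j_0}$. By Proposition \ref{gam}, the second entry of the minimum is bounded. On $\{W_{n_k}\le K\}\setminus R_k$ we get the bound
$$C_K\big(2^{-k}u^{-p}+(T^{-1/2}+n_k^{-1/8})u^{-q}\big),$$
which is at most $C_K2^{-k}u^{-p}$ for $u\le1$. \qed

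\subsection{The lower bound}

We first show that Proposition \ref{gam} is sharp on a positive fraction of the scales. Where $\gamma$ is small, a point mass can grow quickly. If this happened at too many scales, it would create more high peaks than Proposition \ref{gam} allows.

\begin{lemma}\label{dens}
For some $b_0>0$, the set $\{k:\gamma_k\ge b_02^{-k}\}$ has positive lower density.
\end{lemma}

\pf{Proof} {\it Step 1: fast growth.} There is $c_0>0$ with the following property. For each $K$, all $k\ge k(K)$ and all $1\le u\le n_k^K$,
\begin{equation}\label{grow}
\gamma_{k-1}\log(2u)\le c_0\quad\Longrightarrow\quad\PP\Big(\max_{t\le n_k,\,x}W_t(x)\ge u\Big)\ge c_0u^{-p}.
\end{equation}
Indeed, let $n=n_k$. By (B), there are constants $A$ and $c_1$ such that, with probability at least $c_1u^{-p}$, some $W_t(x)$ reaches $u$ while $\sup_tW_t\le Au$. By Lemma \ref{C}(b,d), the probability that $W_n\le Au$ and that $W_t(x)\ge u$ for some $t\ge n$ and some $x$ is at most
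$$Cu^{-p}\Big(\gamma_{k-1}\E[W_n^p;W_n\le Au]+\sqrt n\,(Au)^{p-r}\,\E\|W_n(\cdot)\|_r^r\Big),\qquad 1\le r<p .$$
The first expectation is at most $C\log(2u)$, by (B). By \eqref{lq}, the second term in the bracket is at most $C_Kn^{-1/4}$ if $r$ is close enough to $p$. This proves \eqref{grow}.

\smallskip\noindent{\it Step 2: the density of peaks.} Call an even site $z$ \emph{$(D,v)$-good} if $W_t(x)\circ\theta_z\ge v$ for some $t\le D$ and some $x$. Let $\Pi(\mathsf B;D,v)$ be the probability that the space-time box $\mathsf B$ contains such a site. With $\mathsf B_k=[0,n_k)^{d+1}$ and $v_k=n_k^{d+1}$, put
$$f_k=\min\big\{1,\ v_k^p\,n_k^{-d-1}\,\Pi(\mathsf B_k;n_k,v_k)\big\}.$$
For large $k$ we have $f_k>0$. Indeed, with positive probability all the relevant weights exceed a fixed number larger than $1$, and then $W_{n_k}$ is exponentially large.

Two inequalities are available. Restarting from the earliest end point at which the level $v$ is reached gives
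\begin{equation}\label{g1}
\Pi(\mathsf B;D+n_k,uv)\ge\Pi(\mathsf B;D,v)\;\PP\Big(\max_{t\le n_k,\,x}W_t(x)\ge u\Big).
\end{equation}
For $D=in_k$, the translates of $\mathsf B_k$ by $4in_k\Z^{d+1}$ give independent events. So if all the sides of $\mathsf B$ exceed $8in_k$,
\begin{equation}\label{g2}
\Pi(\mathsf B;in_k,v)\ge c\min\big\{1,\ |\mathsf B|(in_k)^{-d-1}\,\Pi(\mathsf B_k;in_k,v)\big\}.
\end{equation}

By Proposition \ref{gam}, there is a fixed $i$ such that \eqref{grow} applies to $u=(v_{k+1}/v_k)^{1/(i-1)}$ for all large $k$. Using \eqref{g1} $i-1$ times and then \eqref{g2}, we get a constant $c_2\in(0,1)$ with
\begin{equation}\label{f1}
f_{k+1}\ge c_2f_k\qquad\text{for all large }k .
\end{equation}
For each $j\ge1$ there is $\eps_j>0$ such that \eqref{grow} applies to $u=v_{k+j}/v_k$ whenever $k\ge k_0(j)$ and $2^k\gamma_{k-1}\le\eps_j$. One use of \eqref{g1}, followed by \eqref{g2} with $i=2$, then gives
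\begin{equation}\label{f2}
f_{k+j}\ge c_3f_k,\qquad\text{with $c_3$ independent of }j .
\end{equation}

\smallskip\noindent{\it Step 3: an upper bound on $f_k$.} Let $t=\lceil v_k^{2/d}\rceil$ and $\mathsf B=[t,2t)\times[0,\sqrt t)^d$. The volume of $\mathsf B$ is of order $v_k^p$. By \eqref{g2}, it contains an $(n_k,v_k)$-good site with probability at least $cf_k$. Select the latest one, breaking ties in a fixed order. The event that $(s,x)$ is selected depends only on the weights after time $s$.

Now erase the weights at times $\le t$. The resulting mass at $(s,x)$ is independent of that event. Its mean is $g_s(x)\ge c/v_k$, and its $L^q$ norm is at most $C/v_k$, by (C). So it exceeds $c/v_k$ with probability at least $c$. Hence the evolution started from $g_t$ has an atom larger than $c$ at some time, with probability at least $cf_k$. Lemma \ref{C}(b) and Proposition \ref{gam} give $f_k\le C\gamma(t)\le C2^{-k}$.

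\smallskip\noindent{\it Step 4: counting.} Fix $j$ with $c_3\ge2^{-j/2}$, and let $N(m)$ be the number of $k\le m$ with $2^k\gamma_{k-1}>\eps_j$. Start from a fixed large index. From $k$, move to $k+j$ when \eqref{f2} applies, and to $k+1$ otherwise. At the first index $l\ge m$ reached in this way, \eqref{f1} and \eqref{f2} give
$$C2^{-m}\ge f_l\ge c\,2^{-m/2}c_2^{N(m)} .$$
Therefore $N(m)\ge cm-C$. \qed

The last ingredient turns a lower bound on $\cC(\mu)$ into fluctuations of the total mass, on scales which may be much smaller than $|\mu|$.

\begin{lemma}\label{fluct}
If $u^p\ge2\,\cC(\mu)$, then $\E\big[u^2\wedge\sup_tM_t^2\big]\ge c\,u^{2-p}\,\cC(\mu)$.
\end{lemma}

\pf{Proof} Let $N_t=\cC(\mu_t)$ and $s_t=\|\mu_t*g_1\|_2$. Since $p<2$,
$$s_t\le\|\mu_t\|_2\le\|\mu_t\|_p\le C\cN(\mu_t).$$
Condition on $\cG_t$. The mean $m_t$ of $\cN(\mu_{t+1})$ is at most $\cN(\mu_t)$, by Jensen's inequality. Reveal the weights at time $t+1$ one by one. As $\cN$ is Lipschitz in $\ell^1$, the resulting martingale for $\cN(\mu_{t+1})$ has increments bounded by $C(\mu_t*g_1)(x)(1+e_{t+1,x})$. By Burkholder's inequality, $\cN(\mu_{t+1})-m_t$ has $L^4$ norm at most $Cs_t$. Since $|y^p-m^p|\le C(m^{p-1}|y-m|+|y-m|^p)$, it follows that
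\begin{equation}\label{var}
{\rm Var}(N_{t+1}\mid\cG_t)\le C\,\cN(\mu_t)^{2p-2}s_t^2 .
\end{equation}

Let $\sigma$ be the first time at which $N_t\ge u^p$ or $|M_t|\ge u$, and let $\zeta=\sigma\wedge n^2$. By \eqref{var},
$$\E N_\zeta^2\le N_0^2+Cu^{2p-2}\,\E M_\zeta^2 .$$
Distinguishing the three reasons for stopping, we have
$$N_0=\E N_\zeta\le u^{-p}\,\E N_\zeta^2+u^{p-2}\,\E M_\zeta^2+\E[N_{n^2};\sigma>n^2].$$
On $\{\sigma>n^2\}$ the total mass is at most $|\mu|+u$. By Lemma \ref{C}(c,d) and \eqref{lq}, the last term is at most $C_{\mu,u}(\gamma(n)+n^{-1/2})$, which tends to $0$. Since $u^{-p}N_0^2\le N_0/2$, we obtain
$$N_0/2\le Cu^{p-2}\,\E M_\zeta^2+o(1).$$
Lemma \ref{stop} applies to $\zeta$ and completes the proof. \qed

\pf{Proof of Lemma \ref{critlow}} Let $\cK=\{k:\gamma_{k+1}\ge b_02^{-k-1}\}$, which has positive lower density by Lemma \ref{dens}. Let $k\in\cK$ and $\mu=W_{n_k}(\cdot)$. On $\{1/K\le W_{n_k}\le K\}\setminus R_k$, Lemma \ref{C}(c,d) and Proposition \ref{gam} give
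$$c_K2^{-k}\le cK^{-p}\gamma_{k+1}\le\cC(\mu)\le C_K\big(\gamma_{k-1}+n_k^{-1/8}\big)\le C_K2^{-k}.$$
The claim now follows from Lemma \ref{fluct} and the Markov property. \qed

\end{document}
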